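\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Cartwright's theorem with majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the real sets from which a prescribed growth bound for entire functions of order $\rho\ge1$ and type less than $\sigma$ extends to the real axis. For bounds of the form $e^{O(\omega)}$ the answer is given by a new density. For exact majorants, with no regularity assumed, it is given by Lebesgue functions and, for separated sets, by Green functions.
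\end{abstract}

\section{Cartwright Sets and Rates of Growth}

\subsection{Bounded Functions}
Let $\sigma>0$ and $\rho\geq1$. We write $E_{<\sigma,\rho}$ for the class of entire functions $f$ such that
$$|f(z)|\le Ce^{s|z|^\rho},\quad z\in\C,$$
with some $s<\sigma$ and $C>0$, and put $E_{<\sigma}:=E_{<\sigma,1}$. A set $\La\subset\R$ is a \emph{Cartwright set} (CS) for a class of entire functions if, within this class, boundedness on $\La$ implies boundedness on $\R$. The name comes from

\begin{theorem}[\cite{c}] The set $\Z$ is a CS for $E_{<\pi}$.\end{theorem}

A set $\La$ is uniformly discrete (u.d.) if the infimum $d(\La)$ of the distances between its points is positive. Its lower uniform density is
$$D^-(\La):=\lim_{L\to\infty}\inf_{x\in\R}\frac{\#(\La\cap[x,x+L])}{L}.$$
Building on Beurling's sampling theory \cite{beu}, Blank and Ulanovskii found all sets that can replace $\Z$.

\begin{theorem}[\cite{bu}] A set $\La\subset\R$ is a CS for $E_{<\sigma}$ exactly when
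\begin{equation}\label{sup}
\sup\{D^-(\La^*):\ \La^*\subset\La\mbox{ is u.d.}\}\ge\sigma/\pi.
\end{equation}
\end{theorem}
(On this wording, see Remark 1.) They also treated integer values of $\rho$.

\subsection{Growing Functions}
We solve the corresponding problem for polynomial and faster growth, and for all real $\rho\geq1$. By a \emph{gauge} we mean a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$ with
$$\omega(2x)\le C\omega(x),\qquad \omega(x)=o(x),\quad x\to\infty.$$
Examples are $1$, $\log(e+x)$ and $1+x^\alpha$, $0<\alpha<1$. The integral $\int^\infty\omega(x)x^{-2}dx$ may diverge.

The $n$-th Fekete diameter of a bounded set $E$ is
$$d_n(E):=\sup_{t_1,\dots,t_n\in E}\ \prod_{j<k}|t_j-t_k|^{2/(n(n-1))},\qquad d_n(\emptyset):=0.$$

\begin{definition} For $\Gamma\subset(0,\infty)$, the density $D_\omega(\Gamma)$ is the supremum of all $a>0$ for which there is $K>1/a$ such that
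\begin{equation}\label{den}
\liminf_{x\to\infty}\frac{d_{\lceil aL\rceil}(\Gamma\cap[x,x+L])}{L}>0,\quad\mbox{where } L=K\omega(x).
\end{equation}
If there is no such $a$, then $D_\omega(\Gamma):=0$.
\end{definition}

For u.d. sets, (\ref{den}) just says that $[x,x+L]$ contains at least $aL$ points when $x$ is large. In general it also limits clustering. For $\La\subset\R$ put
$$\La_\pm:=\{x>0:\ \pm x^{1/\rho}\in\La\}.$$
Our main result is

\begin{theorem}\label{main} Let $\rho\ge1$, $\sigma>0$, and let $\omega$ be a gauge. For every set $\La\subset\R$ the following are equivalent:

(a) Every $f\in E_{<\sigma,\rho}$ bounded on $\La$ satisfies $\log^+|f(t)|=O(\omega(|t|^\rho))$ on $\R$.

(b) Every $f\in E_{<\sigma,\rho}$ satisfying $\log^+|f(t)|=O(\omega(|t|^\rho))$ on $\La$ does so on $\R$.

(c) $D_\omega(\La_+)\ge\sigma/\pi$ and $D_\omega(\La_-)\ge\sigma/\pi$.
\end{theorem}

For instance, $\omega(x)=\log(e+x)$ gives all sets from which polynomial growth extends to the axis. The case $\omega=1$ contains Theorem 2:

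\begin{corollary} For every real $\rho\geq 1$, a set $\La$ is a CS for $E_{<\sigma,\rho}$ exactly when the set $\La_+\cup(-\La_-)$ satisfies (\ref{sup}).\end{corollary}

Conditions under which a bound on a sequence extends to the axis were given by Boas \cite{b}, Duffin and Schaeffer \cite{ds}, Agmon \cite{a}, Akhiezer \cite{ak}, Levin \cite{l} and Malliavin \cite{m}. Sufficient conditions for nets and arbitrary order $\rho\ge1$ are due to Logvinenko and Russakovskii \cite{lr}; see \cite{g} for recent work on nets. We know of no earlier necessary and sufficient condition for arbitrary sets and general gauges. Condition (\ref{den}) bounds a logarithmic energy, and in this it resembles Poltoratski's condition in the gap problem \cite{p}.

\medskip\noindent{\bf Remark 1}. Theorem 2, as stated above, follows from Corollary 1 of \cite{bu}. Theorem 2 in the arXiv version of \cite{bu} asks instead for a single u.d. subset with $D^-\ge\sigma/\pi$. This is not necessary. Let $2^{k(n)}$ be the largest power of two dividing $n$, and let
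$$\La=2\Z\cup\{2n+2^{-k(n)}:\ n\in\Z,\ n\ne0\}.$$
Deleting the points $2n+2^{-k(n)}$ with $k(n)\ge K$ leaves a u.d. set of density $1-2^{-K-1}$. So $\La$ is a CS for $E_{<\pi}$. However, a subset with $d(\La^*)>2^{-K}$ misses a point of each such pair, and so $D^-(\La^*)\le1-2^{-K-1}<1$.

\section{Exact Majorants}

Theorem \ref{main} leaves a constant in the exponent unspecified and requires some regularity of $\omega$. We now remove both limitations. A \emph{weight} is any locally bounded function $w:\R\to[0,\infty)$ with $w(t)=o(|t|^\rho)$, $|t|\to\infty$. We put $w_\pm(x):=w(\pm x^{1/\rho})$, $x\geq0$.

\begin{definition} Let $v,w$ be weights. We call $\La\subset\R$ a $(v,w)$-CS for $E_{<\sigma,\rho}$ if every $f$ in this class which is $O(e^v)$ on $\La$ is $O(e^w)$ on $\R$.\end{definition}

Throughout, $I_x:=(x/2,3x/2)$. Given $\Gamma\subset(0,\infty)$ and $s>0$, let $n=\lfloor 3sx/(2\pi)\rfloor$ and
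$$\mathcal L_s(x;\Gamma,v):=\inf\ \sum_{j=0}^{2n}e^{v(t_j)}\prod_{k\ne j}\left|\frac{\sin\frac{\pi}{3x}(x-t_k)}{\sin\frac{\pi}{3x}(t_j-t_k)}\right|.$$
The infimum is over distinct nodes $t_0,\dots,t_{2n}$ in $K_x:=[0,3x)\setminus(I_x\setminus\Gamma)$. Thus the nodes in $I_x$ must belong to $\Gamma$, and the others are free.

\begin{theorem}\label{leb} Let $v,w$ be weights. A set $\La\subset\R$ is a $(v,w)$-CS for $E_{<\sigma,\rho}$ if and only if, for both signs and every $0<s<\sigma$,
$$\mathcal L_s(x;\La_\pm,v_\pm)=O(e^{w_\pm(x)}),\quad x\to\infty.$$
\end{theorem}

For separated sets and $v=0$ no choice of nodes is needed, and the counting function decides. For a nonempty bounded open set $O\subset\R$, let $G_O$ be the Green function of $\Omega_O:=(\C\setminus\R)\cup O$, with singularity $-\log|z-t|$. For a u.d. set $\Gamma$ put
$$n_\Gamma(t):=\#(\Gamma\cap[t-\tfrac12,t+\tfrac12]),\qquad \delta_\Gamma(x):=\min\{1,\mbox{dist}(x,\Gamma)\},$$
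$$J_a(x;\Gamma):=\sup_{x\in O\subset I_x}\int_O G_O(x,t)\,(a-n_\Gamma(t))\,dt.$$
This quantity measures how far $\Gamma$ falls short of density $a$, as seen from $x$.

\begin{theorem}\label{green} Let $w$ be a weight and let $\La_\pm$ be u.d. Then $\La$ is a $(0,w)$-CS for $E_{<\sigma,\rho}$ if and only if, for both signs and every $0<a<\sigma/\pi$,
$$\delta_{\La_\pm}(x)\,e^{J_a(x;\La_\pm)}=O(e^{w_\pm(x)}),\quad x\to\infty.$$
\end{theorem}

This allows one to compute sharp exponents.

\begin{corollary} Let $0<\sigma<\pi$ and $\alpha,\beta>0$. Let $\La$ be obtained from $\Z$ by deleting all $j$ with $|j-4^k|\le\beta\log 4^k$, $k=1,2,\dots$ Then every $f\in E_{<\sigma}$ bounded on $\La$ is $O(1+|t|^\alpha)$ on $\R$ if and only if
$$\alpha\ge2\beta\log\tan\frac{\pi+\sigma}{4}.$$
\end{corollary}

The extremal problem behind $J_a$ is a version of the constrained equilibrium problem of Rakhmanov \cite{r} and Dragnev and Saff \cite{drs}. Least superharmonic majorants were applied to entire functions by Koosis \cite{k}. Criteria of a related dual kind for zero sets in Bernstein spaces are given in \cite{kh}.

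\medskip\noindent{\bf Remark 2}. The range $\rho\ge1$ is the whole range in which $E_{<\sigma,\rho}$ contains non-constant functions bounded on $\R$. The assumption $\omega(x)=o(x)$ cannot be dropped, since for $\omega(x)=1+x$ every set satisfies (a). The criterion in Theorem \ref{leb} is less geometric than the other two, and we do not know an analogue of Theorem \ref{green} for non-separated sets.

\section{Auxiliary Results}

We write $y=\Im z$, and $\Delta(z,r)$ for the open disc with centre $z$ and radius $r$. Constants $C,c>0$ depend neither on the large parameter $x$ nor on the function being estimated. The Bernstein space $B_s$ consists of the entire functions of exponential type $\le s$ bounded on $\R$. They satisfy $|g(z)|\le\|g\|_\infty e^{s|y|}$, where the norm is taken over $\R$ (\cite{levin}, Lec. 6).

\medskip\noindent{\bf 1}. The first two lemmas explain the role of Fekete diameters.

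\begin{lemma}\label{test} Let $0<a<s/\pi$. There are $c_0,c_1>0$ with the following property. If $\Gamma\subset\R$, $I$ is a closed interval of large length $L$, and $d_{\lceil aL\rceil}(\Gamma\cap I)\le c_0L$, then some $g\in B_s$ satisfies
$$|g|\le1\mbox{ on }\Gamma,\qquad e^{c_1L}\le\max_I|g|\le\|g\|_\infty\le e^{sL}.$$
\end{lemma}

\noindent{\bf Proof}. Let $I=[-l,l]$, $L=2l$, $n=\lceil aL\rceil$, and let $E$ be the closure of $\Gamma\cap I$. There are $t_1,\dots,t_{n-1}\in I$ such that
\begin{equation}\label{fek}
\prod_{j<n}|t-t_j|\le(c_0L)^{n-1},\quad t\in E.
\end{equation}
This is clear if $\#E<n$. Otherwise, take $t_1,\dots,t_n$ realizing $d_n(E)$. Each product $\prod_{j\ne k}|t-t_j|$ attains its maximum over $E$ at $t_k$. The product of these $n$ maxima is $d_n(E)^{n(n-1)}$, so one of them is at most $d_n(E)^{n-1}$.

Fix $\theta\in(\pi a/s,1)$, and put $\eps=s-\pi a/\theta$ and $c_0=\theta e^{-\eps/a}/(2\pi)$. The function
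$$T(z):=\prod_{j<n}\sin\frac{\pi(z-t_j)}{\theta L}$$
has type at most $\pi a/\theta$, and $|T|$ has period $\theta L$. Since the mean of $\log|\sin|$ is $-\log2$, we have $\|T\|_\infty\ge2^{1-n}$. By (\ref{fek}), on $E$ we get
$$|T|/\|T\|_\infty\le(2\pi c_0/\theta)^{n-1}\le e^{-\eps l}.$$
Set $g(z):=T(z)\cos(\eps\sqrt{z^2-l^2})/\|T\|_\infty$. The cosine is bounded by $1$ on $\R\setminus I$ and by $e^{\eps l}$ on $I$. It is at least $\cosh(\eps l\sqrt{1-\theta^2})$ on $[-\theta l,\theta l]$, where $|T|$ attains its maximum. The lemma follows. $\square$

\begin{lemma}\label{loc} Let $D_\omega(\Gamma)>s/\pi>0$. There are $N,C$ such that the following holds for large $x$ and $R=N\omega(x)$. If $g$ is analytic and $|g(z)|\le Ae^{s|y|}$ in the closure of $\Delta(x,R)$, then
$$|g(x)|\le A/2+e^{C\omega(x)}\sup_{\Gamma\cap(x-R,x+R)}|g|.$$
\end{lemma}

\noindent{\bf Proof}. Take $a>s/\pi$ and $K$ satisfying (\ref{den}), and $\theta\in(0,1)$ such that $b:=a(1-\theta)/(1+\theta)>s/\pi$. Write $\omega=\omega(x)$. Define
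$$t_0=x/2,\quad L_j=K\omega(t_j),\quad t_{j+1}=t_j+(1+\theta)L_j,$$
as long as $t_j\le 2x$. All $L_j$ are comparable to $\omega$. By (\ref{den}), $[t_j,t_j+L_j]$ contains $n_j=\lceil aL_j\rceil$ points of $\Gamma$ with
$$\sum_\gamma\sum_{\gamma'\ne\gamma}\log\frac{L_j}{|\gamma-\gamma'|}\le Cn_j^2.$$
All terms are nonnegative. Discard those $\gamma$ for which the inner sum exceeds $Cn_j/\theta$. At least $(1-\theta)n_j\ge b(t_{j+1}-t_j)$ points remain. Hence, for $t\le x/2$, the interval $(x-t,x+t)$ contains at least $b(2t-C_1\omega)$ remaining points.

Let $Z$ be the set of remaining points in $(x-R,x+R)$. We may assume $x\notin Z$. Let $B$ be the Blaschke product for $\Delta(x,R)$ with zeros $Z$. Then
$$-\log|B(x)|=\sum_{\gamma\in Z}\log\frac R{|\gamma-x|}\ge\int_\omega^R\frac{b(2t-C_1\omega)}t\,dt\ge\frac{2sR}\pi+1,$$
once $N$ is fixed large enough.

Let $B_\gamma$ be $B$ without the factor vanishing at $\gamma$. The factor with zero $\gamma'$ has modulus at least $|\gamma-\gamma'|/(2R)$ at $\gamma$. This is bounded below if $\gamma$ and $\gamma'$ come from different intervals. The points from the same interval are controlled by the inner sum above. Since $\#Z\le C\omega$, we obtain $|B_\gamma(\gamma)|\ge e^{-C\omega}$.

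Let $Q$ be the outer function in $\Delta(x,R)$ with $|Q|=e^{s|y|}$ on the circle. Then $|Q|\ge1$ and $|Q(x)|=e^{2sR/\pi}$. Apply the residue theorem to $g(z)/((z-x)B(z)Q(z))$. Since $|B'(\gamma)|\ge|B_\gamma(\gamma)|/R$ and $|B(x)|\le|\gamma-x|/R$, this gives
$$|g(x)|\le |Q(x)|\Big(A|B(x)|+\sum_{\gamma\in Z}\frac{|g(\gamma)|}{|B_\gamma(\gamma)|}\Big)\le\frac Ae+e^{C\omega}\max_Z|g|.\qquad\square$$

The next lemma uses Beurling's multiplier $e^{-\delta z\log z}$ in the same way as \cite{bu}.

\begin{lemma}\label{ind} Let $D_\omega(\Gamma)>s/\pi>0$. Let $g$ be analytic for $\Re z>0$ and continuous for $\Re z\ge0$, with $g(z)=O(e^{s|z|})$ there and $\log^+|g|=O(\omega)$ on $\Gamma$. Then $g(z)=O(e^{\eps\Re z+s|y|})$ for every $\eps>0$.
\end{lemma}

\noindent{\bf Proof}. Assume $|g|\le e^{s|z|}$. Fix $\delta_0>0$ with $s_1:=s+\pi\delta_0/2<\pi D_\omega(\Gamma)$. For $0<\delta\le\delta_0$ the function $h(z):=g(z)e^{-\eps z-\delta z\log z}$ tends to zero along the positive axis, and $|h(iy)|\le e^{s_1|y|}$. Let $A=|h(t)|$ be its maximum modulus on $[0,\infty)$, and suppose $A>1$. The Phragm\'en--Lindel\"of principle in the two quadrants gives $|h|\le Ae^{s_1|y|}$. If $t$ exceeds some $x_0$ independent of $\delta$, Lemma \ref{loc} yields
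$$A\le2e^{O(\omega(t))-\eps t/2}\le1,$$
a contradiction. So in all cases $A\le e^{sx_0+\delta_0}$. Letting $\delta\to0$, we see that $g(t)e^{-\eps t}$ is bounded for $t>0$. Another application of the same principle ends the proof. $\square$

\medskip\noindent{\bf 2}. Let $\A(x,s,\kappa)$ be the class of functions $g$ analytic in $\Delta(x,x/2)$ and satisfying $|g(z)|\le e^{\kappa x+s|y|}$ there. Given $\eta>0$, take $\kappa=\eta/32$ and put
$$g_\eta(z):=g(z)e^{-\eta(z-x)^2/x}.$$
Since $\Re(z-x)^2\ge|z-x|^2-x|y|$ in the disc, we have $|g_\eta|\le e^{\kappa x+(s+\eta)|y|}$ there, and
\begin{equation}\label{gau}
|g_\eta(z)|\le e^{-\kappa x+(s+\eta)|y|},\quad x/4\le|z-x|<x/2.
\end{equation}

We use H\"ormander's theorem (\cite{h}, Theorem 4.4.2): if $\varphi$ is subharmonic in $\C$ and the right-hand side below is finite, then $\bar\partial u=F$ has a solution with
\begin{equation}\label{hor}
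\int_\C\frac{|u|^2e^{-2\varphi}}{(1+|z|^2)^2}\le\int_\C|F|^2e^{-2\varphi}.
\end{equation}
It lets us turn functions from $\A(x,s,\kappa)$ into entire functions of any order, with arbitrarily small loss of type. Approximation by entire functions was applied to Cartwright-type theorems in \cite{lr}.

\begin{lemma}\label{tr} Let $\rho\ge1$ and $0<s<s'$. There is $\kappa>0$ such that, for large $x$ and every $g\in\A(x,s,\kappa)$, some entire function $f$ satisfies
$$|f(z)|\le Ce^{s'|z|^\rho},\ z\in\C;\qquad |f(t)-m(t)g(t^\rho)|\le(1+|t|)^{-2},\ t\in\R.$$
Here $|m|\le1$, $m(x^{1/\rho})=1$, and the term $m(t)g(t^\rho)$ is zero unless $t>0$ and $t^\rho\in I_x$.
\end{lemma}

\noindent{\bf Proof}. Let $\eta=(s'-s)/4$ and $\kappa=\eta/32$. Take a smooth function $0\le\chi\le1$, equal to $1$ on $\Delta(x,x/4)$ and supported in $\Delta(x,x/3)$, with $|\nabla\chi|\le C/x$. Put
$$h(z):=(\chi g_\eta)(z^\rho),\quad\varphi(z):=(s+\eta)|\Im z^\rho|,\qquad|\arg z|<\pi/\rho,$$
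and $h=\varphi=0$ elsewhere. The function $\varphi$ is continuous, nonnegative, and harmonic where it is positive. So it is subharmonic. It vanishes on $\R$.

By (\ref{gau}), $|\bar\partial h|\le Ce^{\varphi-\kappa x}$, and $h$ is supported in $|z|\le2x$. Hence $\bar\partial u=\bar\partial h$ has a solution for which the left-hand side of (\ref{hor}) is at most $Cx^2e^{-2\kappa x}$. On $\Delta=\Delta(z,r)$, $r=(1+|z|)^{1-\rho}$, the oscillation of $\varphi$ is bounded. The Cauchy--Pompeiu formula then gives
$$|u(z)|\le \frac Cr\|u\|_{L^2(\Delta)}+Cr\sup_\Delta|\bar\partial u|\le Cxe^{-\kappa x}(1+|z|)^{\rho+1}e^{\varphi(z)}.$$
Fix an integer $k\ge\rho+3$ and let $S(z):=(\sin\zeta/\zeta)^k$, where $\zeta=\eta(z-x^{1/\rho})/k$. Then
$$|S(z)|\le e^{\eta|y|}\min\{1,\ Cx^k(1+|z|)^{-k}\},$$
so $|Su|\le(1+|z|)^{-2}e^{\varphi+\eta|y|}$ for large $x$. On the support of $h$ we have $x\le2|z|^\rho$, whence $|h|\le e^{(s+\eta+2\kappa)|z|^\rho}$. Therefore $f:=S(h-u)$ has the required properties, with $m(t)=S(t)\chi(t^\rho)e^{-\eta(t^\rho-x)^2/x}$ for $t>0$. $\square$

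\medskip\noindent{\bf 3}. Our proofs pass through one local property. Let $\Gamma\subset(0,\infty)$, and let $v,w\geq0$ be functions on $[0,\infty)$ which are $o(x)$ at infinity.

\begin{definition} The triple $(\Gamma,v,w)$ has property $P_s$ if there are $\kappa,C>0$ such that, for all large $x$,
$$g\in\A(x,s,\kappa),\quad|g|\le e^v\mbox{ on }\Gamma\cap I_x\quad\Longrightarrow\quad|g(x)|\le Ce^{w(x)}.$$
\end{definition}

\begin{proposition}\label{p1} Let $\omega$ be a gauge.

(i) If $(\Gamma,0,M\omega)$ has $P_s$ for some $M$, then $D_\omega(\Gamma)\ge s/\pi$.

(ii) If $D_\omega(\Gamma)>s/\pi$, then for every $M$ there is $M'$ such that $(\Gamma,M\omega,M'\omega)$ has $P_s$.
\end{proposition}

\noindent{\bf Proof}. (i) Let $a<s/\pi$, and let $K$ be large. If (\ref{den}) fails, then Lemma \ref{test} applies to $I=[x,x+K\omega(x)]$ for arbitrarily large $x$. Let $t$ be the maximum point of the resulting function $|g|$ on $I$. For large $x$ we have $t\le 2x$ and $g\in\A(t,s,\kappa)$. So $P_s$ gives $c_1K\omega(x)\le\log C+M\omega(2x)$. This is false when $K$ is large enough.

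(ii) Take $\eta>0$ with $s+\eta<\pi D_\omega(\Gamma)$, and $\kappa=\eta/32$. For $g$ as in the definition of $P_s$, let $A$ be the supremum of $|g_\eta|e^{-(s+\eta)|y|}$ over $\Delta(x,x/2)$. Then $|g(x)|\le A$. Suppose $A>1$. By (\ref{gau}) and the maximum principle in the upper and lower half-discs, $A$ is attained at a real point $t$ with $|t-x|<x/4$. Lemma \ref{loc} at $t$ gives $A\le2e^{(C+M)\omega(2x)}$. $\square$

\begin{proposition}\label{p2} Let $v,w$ be weights. A set $\La$ is a $(v,w)$-CS for $E_{<\sigma,\rho}$ if and only if both triples $(\La_\pm,v_\pm,w_\pm)$ have $P_s$ for all $0<s<\sigma$.
\end{proposition}

\noindent{\bf Proof}. Let $\La$ be a $(v,w)$-CS, and let $s<s'<\sigma$. Consider the Banach space $X$ of entire functions with finite norm
$$\|f\|_X:=\sup_\C|f(z)|e^{-s'|z|^\rho}+\sup_\La|f|e^{-v}.$$
By the Banach--Steinhaus theorem,
\begin{equation}\label{bs}
|f(t)|\le Ce^{w(t)}\|f\|_X,\quad t\in\R,\ f\in X.
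\end{equation}
If $g\in\A(x,s,\kappa)$ and $|g|\le e^{v_+}$ on $\La_+\cap I_x$, then the function $f$ from Lemma \ref{tr} has $\|f\|_X\le C$. Hence $|g(x)|\le1+|f(x^{1/\rho})|\le Ce^{w_+(x)}$. For the other sign, use $f(-z)$.

Conversely, assume the properties $P_s$. The least concave majorant $\omega$ of $1+v_++v_-+w_++w_-$ on $[0,\infty)$ is a gauge, and $(\La_\pm,0,\omega)$ has $P_s$ for all $s<\sigma$. By Proposition \ref{p1}, $D_\omega(\La_\pm)\ge\sigma/\pi$. Let $f=O(e^{s|z|^\rho})$, $s<\sigma$, be $O(e^v)$ on $\La$. Apply Lemma \ref{ind} with $\eps=\kappa/2$ to $g(z)=f(\pm z^{1/\rho})$. It shows that a fixed positive multiple of $g$ belongs to $\A(x,s,\kappa)$ for all $x$. Now $P_s$ gives $g(x)=O(e^{w_\pm(x)})$. $\square$

\begin{lemma}\label{boot} Let $(\Gamma,v,w)$ have $P_s$ with constants $\kappa,C$, and let $x$ be large. Let $g\in B_s$ and $|g|\le e^v$ on $\Gamma\cap(0,3x)$. Suppose that either $\|g\|_\infty\le e^{\kappa x/2}$, or $\|g\|_\infty$ is attained in $I_x$. Then $|g(x)|\le Ce^{w(x)}$.
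\end{lemma}

\noindent{\bf Proof}. Suppose $\|g\|_\infty=|g(t)|>e^{\kappa x/2}$ with $t\in I_x$. Then $e^{\kappa x/2}g/\|g\|_\infty\in\A(t,s,\kappa)$, and $P_s$ at $t$ gives $e^{\kappa x/2}\le Ce^{w(t)}$. This is false for large $x$. So $g\in\A(x,s,\kappa)$, and $P_s$ applies at $x$. $\square$

\section{Proofs of Theorems \ref{main} and \ref{leb}}

\subsection{Proof of Theorem \ref{main}}
Clearly, (b) implies (a).

Assume (a). Let $s<s'<\sigma$, and let $X$ be the space above with $v=0$. It is the union of the closed, convex, balanced sets
$$\{f\in X:\ |f(t)|\le e^{M\omega(|t|^\rho)},\ t\in\R\},\quad M=1,2,\dots$$
By Baire's theorem, (\ref{bs}) holds with $w(t)=M\omega(|t|^\rho)$ for some $M$. As in the proof of Proposition \ref{p2}, it follows that $(\La_\pm,0,M\omega)$ has $P_s$. Proposition \ref{p1} (i) gives $D_\omega(\La_\pm)\ge s/\pi$, and (c) follows.

Assume (c). Let $f=O(e^{s|z|^\rho})$, $s<\sigma$, satisfy the bound in (b) on $\La$, and put $g(z)=f(\pm z^{1/\rho})$. For each $\kappa>0$, Lemma \ref{ind} shows that a fixed positive multiple of $g$ belongs to $\A(x,s,\kappa)$ for all $x$. By Proposition \ref{p1} (ii), $\log^+|g(x)|=O(\omega(x))$. This is (b). $\square$

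\subsection{Proof of Corollary 1}
Let $\omega=1$. Suppose a u.d. set $\La^*\subset\La_+\cup(-\La_-)$ has $D^-(\La^*)>a$. For large $K$, every interval of length $K$ contains at least $\lceil aK\rceil$ of its points. So (\ref{den}) holds for $\La_\pm$.

Conversely, in (\ref{den}) both $L=K$ and the number of points are now fixed. So (\ref{den}) provides, in each remote interval of length $K$, at least $aK$ points whose mutual distances are bounded below. Choose them in consecutive intervals separated by gaps of length $\theta K$. If $D_1(\La_\pm)>a$, doing this on both half-lines gives a u.d. set with $D^-\ge a/(1+\theta)$. Thus the supremum in (\ref{sup}) for $\La_+\cup(-\La_-)$ equals $\min_\pm D_1(\La_\pm)$. $\square$

\subsection{Proof of Theorem \ref{leb}}
Fix a sign, and write $\Gamma,v,w$ for $\La_\pm,v_\pm,w_\pm$. Let $\mathcal T_s$ be the space of $3x$-periodic functions in $B_s$, that is, of trigonometric polynomials of degree at most $n=\lfloor3sx/(2\pi)\rfloor$. We use the classical duality
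\begin{equation}\label{dual}
\mathcal L_s(x;\Gamma,v)=\sup\{|T(x)|:\ T\in\mathcal T_s,\ |T|\le e^v\mbox{ on }K_x\}.
\end{equation}
The inequality $\geq$ follows from the trigonometric interpolation formula. For the reverse one, let $N$ exceed the supremum. The Hahn--Banach theorem for the real polynomials gives a finite representation $T(x)=\sum c_jT(t_j)$, with $t_j\in K_x$, real $c_j$, and $\sum|c_j|e^{v(t_j)}\le N$. While there are more than $2n+1$ nodes, a linear dependence between the evaluations lets us remove one without increasing this sum. For $2n+1$ nodes (padding with zero coefficients if needed), the $c_j$ are the values of the fundamental polynomials at $x$. So $\mathcal L_s\le N$.

Suppose $(\Gamma,v,w)$ has $P_s$. For $T$ as in (\ref{dual}), either $\|T\|_\infty$ is attained in $I_x$, or $\log\|T\|_\infty\le\sup_{[0,3x]}v=o(x)$. By Lemma \ref{boot}, $\mathcal L_s=O(e^w)$.

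Conversely, suppose $\mathcal L_{s'}=O(e^w)$ and $s<s'$. Take $\kappa$ from Lemma \ref{tr} \emph{for the order $1$}. Let $g\in\A(x,s,\kappa)$, $|g|\le e^v$ on $\Gamma\cap I_x$, and let $f$ be given by that lemma. By the Paley--Wiener theorem, $T(t):=\sum_{k\in\Z}f(t+3xk)$ belongs to $\mathcal T_{s'}$. On $[0,3x)$ we have $|T-mg|\le C$. Hence $|T|\le Ce^v$ on $K_x$, and (\ref{dual}) gives $|g(x)|\le Ce^{w(x)}$. So $P_s$ holds. It remains to apply Proposition \ref{p2}. $\square$

\section{Proof of Theorem \ref{green}}

Riesz measures are normalized so that $\log|z|$ has unit mass. Then $\pi a|y|$ has Riesz measure $a\,dt$ on $\R$.

\begin{lemma}\label{obs} Let $I=(x-l,x+l)$, $a>0$, and let $n\ge0$ be a bounded measurable function. There is a continuous subharmonic function $V$ in $\C$, harmonic off $\R$, such that:

(i) $V-\pi a|y|$ is bounded and nonnegative, and $V=0$ on $\R\setminus I$;

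(ii) its Riesz measure $\mu$ satisfies $\mu\le n\,dt$ on $I$, with equality where $V>0$.

\noindent Every such function satisfies $V(z)\le\pi a\,\Re\sqrt{l^2-(z-x)^2}$ and
\begin{equation}\label{VJ}
V(\xi)=\sup_{\xi\in O\subset I}\int_OG_O(\xi,t)(a-n(t))\,dt,\quad \xi\in I.
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Put $p_O(z):=\int_OG_O(z,t)(a-n(t))\,dt$ and
$$p^*(z):=a\int_IG_I(z,t)\,dt=\pi a\big(\Re\sqrt{l^2-(z-x)^2}-|y|\big).$$
The function $p^*$ is continuous and vanishes on $\R\setminus I$ and at infinity. Also, $p_O$ is continuous in $\Omega_O$, and $|p_O|\le Cp^*$.

The function $-p_I$ has the superharmonic majorant $p^*-p_I$ in $\Omega_I$. Let $q$ be the least one. The least superharmonic majorant of a continuous function is continuous, and it is harmonic wherever it exceeds that function (\cite{cc}, \S2.2). So $u:=p_I+q$ is continuous, $0\le u\le p^*$, and $q$ is harmonic where $u>0$. In each half-plane $u$ is superharmonic, hence either positive or identically zero. In both cases it is harmonic there. The function $V:=\pi a|y|+u$, extended by zero to $\R\setminus I$, satisfies (i) and (ii). It is subharmonic where it is positive, and the sub-mean inequality at its zeros is trivial.

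Now let $V$ be any function with the stated properties, and $u=V-\pi a|y|$. The function $u-p^*$ is bounded and subharmonic in $\Omega_I$ and vanishes on $\R\setminus I$, so $u\le p^*$. By (ii), $u-p_O$ is bounded and superharmonic in $\Omega_O$. Since $p_O$ has zero boundary values outside a polar set, the extended maximum principle gives $u\ge p_O$. For $O=\{t\in I:V(t)>0\}$ the difference is harmonic and $u$ vanishes on the boundary, so $u=p_O$. This proves (\ref{VJ}) when $V(\xi)>0$. When $V(\xi)=0$, let $O$ shrink to $\xi$. $\square$

\medskip
Fix a sign, and write $\Gamma,w$ for $\La_\pm,w_\pm$. Apply Lemma \ref{obs} with $I=I_x$, $l=x/2$ and $n=n_\Gamma$, so that $V(x)=J_a(x;\Gamma)$. Put $\delta=\delta_\Gamma(x)$, $r=\min\{1,d(\Gamma)\}/5$ and
$$\ell_\gamma(z):=\int_{\gamma-1/2}^{\gamma+1/2}\log|z-t|\,dt,\qquad k_\gamma(z):=\log\max\{|z-\gamma|,r\}.$$
Since $|k_\gamma-\ell_\gamma|\le C(1+|z-\gamma|)^{-2}$, we have
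\begin{equation}\label{sum}
\sum_{\gamma\in\Gamma}|k_\gamma(z)-\ell_\gamma(z)|\le C_0,\quad z\in\C.
\end{equation}
We also use the following consequence of the Riesz decomposition. Let $\Phi$ be continuous in a closed disc of fixed radius and subharmonic inside, with Riesz measure carried by $\R$ and bounded by $C\,dt$. Then its Poisson integral $H_\Phi$ satisfies
\begin{equation}\label{poi}
\Phi\le H_\Phi\le\Phi+C.
\end{equation}
By Proposition \ref{p2}, the theorem follows from the two claims below.

\medskip\noindent{\bf 1}. \emph{If $s<\pi a$ and $\delta e^{V(x)}=O(e^{w(x)})$, then $(\Gamma,0,w)$ has $P_s$.}

Choose $\eta>0$ and $\theta<1$ with $s+\eta=\theta\pi a$. Let $g\in\A(x,s,\eta/32)$ and $|g|\le1$ on $\Gamma\cap I_x$. Put
$$U:=V+\sum_{\gamma\in\Gamma}(k_\gamma-\ell_\gamma),\qquad A:=\sup_{\Delta(x,x/2)}|g_\eta|e^{-\theta U}.$$
In $\Delta(x,x/2)$ the Riesz charge of $U$ consists of unit masses on the circles $|z-\gamma|=r$, minus the measure $\nu:=n_\Gamma\,dt-\mu$. Note that $0\le\nu\le C\,dt$.

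Let $\gamma\in\Gamma$, $|\gamma-x|\le x/3$. In $\Delta(\gamma,2r)$ the function $\Phi:=\theta(k_\gamma-U)$ is subharmonic with Riesz measure $\theta\nu$. Let $F_\gamma$ be an analytic function in this disc with $|F_\gamma|=|g_\eta|e^{H_\Phi}$. By the maximum principle, (\ref{sum}) and (\ref{poi}),
$$|F_\gamma|\le A(2r)^\theta,\qquad|F_\gamma(\gamma)|\le Ce^{-\theta V(\gamma)}.$$
The Schwarz lemma for $F_\gamma-F_\gamma(\gamma)$ now gives, for $|z-\gamma|\le r$,
\begin{equation}\label{sch}
|g_\eta(z)|e^{-\theta U(z)}\le r^{-\theta}|F_\gamma(z)|\le Ce^{-\theta V(\gamma)}+2^{\theta-1}A\,\frac{|z-\gamma|}r.
\end{equation}

By (\ref{gau}) and Lemma \ref{obs} (i), $|g_\eta|e^{-\theta U}\le e^{C_0}$ for $|z-x|\ge x/4$. The logarithm of this function is subharmonic off the small circles. So, if $A>e^{C_0}$, then $A$ is attained on one of them, inside $\Delta(x,x/4)$. Then (\ref{sch}) gives $A\le C+2^{\theta-1}A$. Hence $A\le C$ in all cases, and $|g(x)|\le Ce^{\theta V(x)}$.

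If $\delta\ge r$ or $\delta V(x)>1$, it follows that $|g(x)|\le C\delta e^{V(x)}$. Otherwise, let $\gamma$ be the point of $\Gamma$ nearest to $x$. Harnack's inequality for $H_V$ in $\Delta(\gamma,2r)$ and (\ref{poi}) give
$$V(\gamma)\ge(1-\delta/r)V(x)-C\ge V(x)-C.$$
Then (\ref{sch}) with $z=x$ yields $|g(x)|\le C(1+\delta e^{V(x)})$. The claim follows.

\medskip\noindent{\bf 2}. \emph{If $s>\pi a$ and $(\Gamma,0,w)$ has $P_s$, then $\delta e^{V(x)}=O(e^{w(x)})$.}

We may assume $\delta>0$. We use a singular weight, as in \cite{bo}. Let $\Gamma'$ be the finite set of those $\gamma\in\Gamma$ for which $V>0$ on $[\gamma-\frac12,\gamma+\frac12]$. By Lemma \ref{obs} (ii),
$$\psi:=V+\sum_{\gamma\in\Gamma'}(\log|z-\gamma|-\ell_\gamma)$$
is subharmonic. By (\ref{sum}), $\psi\le V+C$ and $e^{\psi(x)}\ge c\delta e^{V(x)}$.

Take an analytic function $h_0$ in $\Delta(x,1)$ with
$$|h_0(z)|=e^{H_V(z)}\prod_{\gamma\in\Gamma',\,|\gamma-x|<2}|z-\gamma|.$$
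By (\ref{sum}) and (\ref{poi}), $ce^\psi\le|h_0|\le Ce^\psi$ there. Let $\chi$ be the translate of a fixed smooth cut-off, supported in $\Delta(x,1)$ and equal to $1$ near $x$. Solve $\bar\partial u=h_0\bar\partial\chi/(z-x)$ using (\ref{hor}), with weight $\psi$ and the origin moved to $x$. Then $h:=\chi h_0-(z-x)u$ is entire, and
$$|h(x)|\ge c\delta e^{V(x)},\qquad\int_\C\frac{|h|^2e^{-2\psi}}{(1+|z-x|^2)^3}\le C.$$
Convergence of the integral forces $h=0$ on $\Gamma'$. The sub-mean inequality gives
$$|h(z)|\le C(1+|z-x|)^3e^{V^*(z)},\qquad V^*(z):=\sup_{\Delta(z,1)}V.$$

Let $\gamma\in\Gamma\setminus\Gamma'$ and $|\gamma-x|\le l-3$. Then $V(t)=0$ for some $t$ with $|t-\gamma|\le1/2$. By (\ref{poi}) and Harnack's inequality in $\Delta(t,2)$, we get $V^*(\gamma)\le C$.

Next, $V\le\pi a|y|+l\,p((z-x)/l)$, where $p(z)=\pi a(\Re\sqrt{1-z^2}-|y|)$ is uniformly continuous and vanishes on $\R\setminus(-1,1)$. So $V^*(t)=o(l)$, uniformly for real $t$ with $|t-x|\ge l-3$.

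Put $\eps=(s-\pi a)/4$ and
$$g(z):=h(z)\left(\frac{\sin\eps(z-x)}{\eps(z-x)}\right)^3\frac{\cos\big(\eps\sqrt{(z-x)^2-l^2/4}\big)}{\cosh(\eps l/2)}.$$
On $\R$ the last factor is bounded by $1$, and by $2e^{-\eps l/2}$ when $|t-x|\ge l/2$. Hence $g\in B_s$, and $|g|\le C$ on $\Gamma\cup(\R\setminus I_x)$. Lemma \ref{boot}, applied to $g/C$, gives $c\delta e^{V(x)}\le|g(x)|\le Ce^{w(x)}$. $\square$

\section{Proof of Corollary 2}

Let $0<a<1$. We first find $V$ for a single gap: $n=0$ on $(-L,L)$ and $n=1$ elsewhere. Put $R=L/\cos(\pi a/2)$. In the upper half-plane define
$$\zeta(z):=\frac{z\tan(\pi a/2)}{\sqrt{R^2-z^2}},\qquad\Psi:=\log\frac{1-\zeta}{1+\zeta},\qquad V(z):=\Re\int_R^z\Psi,$$
and set $V(\bar z)=V(z)$. Here $\Im\zeta>0$ and $-\pi<\Im\Psi<0$. The Riesz measure of $V$ is $-\pi^{-1}\Im\Psi(t)\,dt$.

For $|t|<R$ the number $\zeta(t)$ is real, and $|\zeta(t)|<1$ exactly when $|t|<L$. So the density of this measure is $0$ for $|t|<L$, equals $1$ for $L<|t|<R$, and lies in $[0,1]$ elsewhere. The derivative $V'(t)=\Re\Psi(t)$ is odd, is negative on $(0,R)$, and vanishes for $|t|>R$, where $\zeta$ is imaginary. Finally, $\Psi=-i\pi a+O(z^{-2})$ at infinity, so $V-\pi a|y|$ is bounded. It is nonnegative by the maximum principle.

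Thus $V$ is as in Lemma \ref{obs} for any $I\supset[-R,R]$. With $O=(-R,R)$ we have $G_O(0,t)=\mbox{arccosh}(R/|t|)$, and therefore
$$\max_\R V=V(0)=\pi aR-2\int_L^R\mbox{arccosh}\frac Rt\,dt=2L\log\tan\frac{\pi(1+a)}4.$$

For the set in the corollary, far from the origin $n_{\La_+}=1$ almost everywhere, except on gaps centred at $4^k$ of half-length $L_k=\beta\log4^k+O(1)$. For large $x$, the interval $I_x$ meets at most one gap. By (\ref{VJ}),
$$J_a(x;\La_+)\le2\beta\log x\cdot\log\tan\frac{\pi(1+a)}4+O(1).$$
Equality holds up to $O(1)$ at $x=4^k$, where $\delta_{\La_+}(x)=1$. Also, $J_a(x;\La_-)=0$ for large $x$. It remains to apply Theorem \ref{green} with $\rho=1$ and $w(t)=\alpha\log(1+|t|)$. $\square$

\end{document}
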